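# A Nearly Optimal Spectral Sketch for Dynamic Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\widetilde O(n/\varepsilon)$ bits suffice to estimate any fixed Laplacian quadratic form $x^\top L_Gx$ within a factor $1\pm\varepsilon$ after one pass over a dynamic graph stream. This is optimal up to polylogarithmic factors. Liu, Nguyen, Shah, and Woodruff (2026) recently reached this bound for cuts, that is, for $x\in\{0,1\}^n$, and used it to settle streaming minimum cut. For arbitrary $x$, the best bound in the presence of deletions was $\widetilde O(n/\varepsilon^2)$.

Our result follows from one linear sketch for general turnstile updates. For weights at most $W$ and queries with at most $\ell$ distinct entries, its size is
$$\widetilde O\Big(\frac n\varepsilon\cdot\min\{W^{1/2},\ \ell^{1/4},\ (\varepsilon n)^{1/5}\}\Big).$$
The case $\ell=2$ is the cut sketch theorem of Liu et al. For unrestricted queries the size is $\widetilde O(n^{6/5}/\varepsilon^{4/5})$, down from $\widetilde O(n^{6/5}/\varepsilon^4)$. We also obtain a nearly space-optimal algorithm for all-pairs effective resistances in dynamic streams.

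## 1 Introduction

The quadratic form $x^\top L_Gx=\sum_{\{u,v\}}w_{uv}(x_u-x_v)^2$ is a basic summary of a weighted graph. On Boolean vectors it gives cut values. On real vectors it governs electrical flows, effective resistances, and random walks.

Preserving all cuts at once within $1\pm\varepsilon$ takes $\Omega(n/\varepsilon^2)$ bits [ACK+16]. A *for-each* sketch only has to answer a query chosen independently of its randomness, and it can be smaller. Andoni et al. [ACK+16] showed that $\widetilde\Theta(n/\varepsilon)$ bits are necessary and sufficient for cut queries. Jambulapati and Sidford [JS18] extended the upper bound to real vectors, and Chu et al. [CGP+18] realized it with a subgraph. These constructions decompose the graph into expanders or short cycles, so they need access to its edges.

Ding et al. [DGL+25] obtained the $\widetilde O(n/\varepsilon)$ spectral bound in insertion-only streams, with applications to minimum cut and effective resistances. Liu, Nguyen, Shah, and Woodruff [LNSW26] then handled deletions for cuts. Their $\widetilde O(n/\varepsilon)$-bit sketch works under general turnstile updates and gives a nearly optimal minimum cut algorithm. They note that their method does not extend directly to spectral queries.

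For spectral queries, the best bounds we know of match those for sparsifiers. They are $\widetilde O(n/\varepsilon^2)$ in standard dynamic streams [KLM+17] and $\widetilde O(n^{6/5}/\varepsilon^4)$ under general turnstile updates [CKL22].

> **Question 1.** Does a for-each *spectral* sketch of $\widetilde O(n/\varepsilon)$ bits exist when edges can be both inserted and deleted?

### 1.1 Our results

The answer is yes. In a standard dynamic stream, each edge is inserted or deleted together with its full weight.

> **Result 1** (Formalized in Corollary 4.1). In standard dynamic streams, there is a one-pass for-each spectral sketch with $\widetilde O(n/\varepsilon)$ bits and $\operatorname{poly}\log n$ update time.

The lower bound of [ACK+16] for cuts shows that this is optimal up to polylogarithmic factors. We derive Result 1 from a theorem in the turnstile model of [LNSW26], where an update changes a weight by an arbitrary integer.

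> **Result 2** (Formalized in Theorem 3.1). Under general turnstile updates with final weights in $\{0,\dots,W\}$, a linear sketch of $\widetilde O\big(\frac n\varepsilon\min\{W^{1/2},\ell^{1/4},(\varepsilon n)^{1/5}\}\big)$ bits estimates $x^\top L_Gx$ within $1\pm\varepsilon$, with high probability, for any fixed $x$ with at most $\ell$ distinct entries. The update time is $\operatorname{poly}\log n$.

| Updates | Queries | Previous bound | This paper |
|---|---|---|---|
| General turnstile | cuts | $n/\varepsilon$ [LNSW26] | $n/\varepsilon$ |
| Standard dynamic | all $x$ | $n/\varepsilon^2$ [KLM+17] | $n/\varepsilon$ |
| General turnstile | all $x$ | $n^{6/5}/\varepsilon^4$ [CKL22] | $n^{6/5}/\varepsilon^{4/5}$ |

*Table 1: Space for for-each queries, omitting polylogarithmic factors. The sketches of [KLM+17] and [CKL22] also give the stronger for-all guarantee.*

Setting $\ell=2$ recovers the main technical theorem of [LNSW26], and hence their minimum cut theorem, whose space bound is already nearly optimal. Real queries give an application that cut values do not provide.

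> **Result 3** (Formalized in Corollary 4.2). In standard dynamic streams, one pass and $\widetilde O(n/\varepsilon)$ bits suffice to approximate all pairwise effective resistances within $1\pm\varepsilon$.

This matches the $\Omega(n/\varepsilon)$ lower bound of [DGL+25], whose algorithm needs an insertion-only stream.

Our sketch is a data structure and does not output a graph. Its query time is polynomial but not near-linear. We do not prove that the exponents in Result 2 are optimal.

### 1.2 Technical Overview

This subsection is informal. Call $q_e=w_e(x_u-x_v)^2$ the *energy* of $e=\{u,v\}$, and let $Q=\sum_eq_e$.

**Product bucketing.** We start from the layout of [LNSW26]. View the graph as bipartite, hash each side into $b$ buckets, and call a pair of buckets a *cell*. There are $b^2$ cells, but each vertex lies in only $b$ of them, so the space is $\widetilde O(nb)$.

Two disjoint edges share a cell with probability about $1/b^2$. Two edges with a common endpoint do so with probability about $1/b$. To reach error $Q/b$, we need a cell estimator whose squared error is charged only to *disjoint* pairs. For cuts, [LNSW26] use the fact that cut edges of opposite sign are disjoint. For real $x$, the edges at one vertex can have both signs and many different lengths.

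**Passing to signed sums.** Keeping each edge with probability $1/2$ and doubling the survivors changes $Q$ by $\sum_e\pm q_e$. Repeating this until no edge remains expresses $Q$ through $O(\log n)$ randomly signed sums.

In a signed sum we may replace $(x_u-x_v)^2$ by any surrogate chosen without seeing the signs. The resulting error has mean zero. One counter per vertex lets us evaluate every surrogate of the form $f(v)-f(u)$.

**A parabola is exact on a star.** If all edges of a cell meet a vertex $z$, the surrogate given by $f(v)=(x_v-x_z)^2$ makes no error. If no star dominates the cell, a constant fraction of the pairs are disjoint and $f=0$ is good enough. In between, let $T$ be the energy of the cell and $\rho$ the energy outside its best star. We aim for squared error about $T\rho$.

**Flattening across heavy edges.** An edge outside the star may be very short and very heavy. It then has little energy, but the parabola amplifies it into large noise. We make $f$ flat wherever such edges lie.

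With a threshold $\Lambda$, the noise drops to $\Lambda\rho$. The flattening costs $T^2m\rho/\Lambda$ on the star, where $m$ is the number of distinct values of $x$ in the cell. Balancing the two gives $\sqrt m\,T\rho$, so we need $b^2\approx\sqrt m/\varepsilon^2$. The bounds $m\le\ell$ and $m=O(n/b)$ give the exponents $1/4$ and $1/5$. When all weights are at most $W$, the factor $\sqrt m$ can be replaced by $W$.

**Peeling a dominant edge.** The product $T\rho$ cannot always be charged to disjoint pairs. On a path with energies $\beta,1,\beta$, it is about $\beta$, while the only disjoint pair has product $\beta^2$. We therefore first compute a lower bound on each weight and account for that part explicitly. This removes the obstruction.

### 1.3 Related Work

Chen, Chen, and Yang [CCY26] proved that linear sketches for weighted spectral sparsification need dimension $\Omega(n^{6/5})$. Their theorem is stated for sparsifiers, but a single quadratic form separates their hard distributions. We therefore do not expect the exponent $6/5$ to improve for for-each queries. Lin, Mirrokni, and Woodruff [LMW26] gave $\widetilde O(n/\varepsilon^2)$-bit for-all *cut* sparsifiers under general turnstile updates.

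Several of our ingredients come from earlier work:

- Product bucketing and its collision calculation are from [LNSW26].
- Linear combinations of vertex sketches are from [AGM12], and our norm estimator adapts [AMS99].
- Telescoping over nested samples follows the recursive sketches of [BO13]. A martingale over survival coins, with selection kept independent of evaluation signs, also appears in [LMW26].
- Vertex sampling and explicit potentials are used in [CKL22] to overcome the noise of heavy edges.

The new ingredient is the cell decoder of Lemma 3.2.

## 2 Preliminaries

**Basic notation.** The notation $\widetilde O$ hides factors polylogarithmic in $n$, and $A\lesssim B$ means $A\le CB$ for an absolute constant $C$. High probability means $1-1/\operatorname{poly}(n)$. We assume $\varepsilon\ge1/n$, since otherwise the whole graph fits in $\widetilde O(n/\varepsilon)$ bits.

### 2.1 Streaming model

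The vertex set is $[n]$. In the *general turnstile model*, an update $(e,\Delta)$ adds the integer $\Delta$ to $w_e$. The stream length and every $|\Delta|$ are at most $\operatorname{poly}(n)$. The final weights lie in $\{0,\dots,W\}$ for a known $1\le W\le\operatorname{poly}(n)$.

In the *standard dynamic model*, an update inserts an absent edge or deletes a present one, and states that edge's integer weight. In both models, the stream and the queries are independent of the sketch's randomness.

### 2.2 Spectral sparsifiers

We use the following result only for effective resistances.

**Proposition 2.1** ([KLM+17, Theorem 1]). *For $\theta\in(0,1)$ and an unweighted graph $G$ in a dynamic stream, a one-pass algorithm with $\widetilde O(n/\theta^2)$ bits recovers, with high probability, a Laplacian $\widetilde L$ with $(1-\theta)L_G\preceq\widetilde L\preceq(1+\theta)L_G$.*

### 2.3 $L_2$ norm sketch with vertex removal

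Consider a bipartite vertex set $U=U^L\sqcup U^R$ with $|U|\le2n$. Let $w$ be a vector of polynomially bounded integers indexed by $U^L\times U^R$. For $f:U\to\mathbb R$ and $e=(u,v)$, write $\partial f(e)=f(v)-f(u)$. For $A\subseteq U$, define
$$N_A(w,f)=\Big(\sum_{e:\ e\cap A=\emptyset}w_e^2\,\partial f(e)^2\Big)^{1/2}.$$

**Lemma 2.2.** *For every constant $C$, there is a linear sketch of $w$ with $O(\log n)$ integer counters per vertex and an $O(\log^2n)$-bit seed such that the following holds. For fixed $f$ and fixed $A$ with $|A|\le2$, it returns $\widehat N_A(w,f)$ satisfying*
$$N_A(w,f)\le\widehat N_A(w,f)\le2N_A(w,f)$$
*with probability at least $1-n^{-C}$. An update to an edge changes only counters at its endpoints.*

The proof is in Appendix A. We call this a *norm sketch*, and we call an estimate *accurate* if it satisfies the displayed bounds. By linearity, any known vector can be subtracted from $w$ before a query.

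### 2.4 Probabilistic tools

We use Chebyshev's inequality, the median trick, and pairwise and 4-wise independent bits with $O(\log n)$-bit seeds. We also need hash functions with small buckets.

**Proposition 2.3** ([CW79]). *For $b\le n$, there is a random map $h$ from $[n]$ to $b$ buckets, described by $O(\log n)$ bits, such that $\Pr[h(u)=h(v)]\le1/b$ for $u\ne v$ and every bucket always has at most $3n/b$ elements.*

This is the map $u\mapsto((\alpha u+\beta)\bmod p)\bmod b$, for a prime $p\in[n,2n]$ and uniform $\alpha\ne0$ and $\beta$ in $\mathbb F_p$. The inner map is injective, so each bucket has at most $\lceil p/b\rceil\le 3n/b$ elements.

## 3 Spectral sketch

**Theorem 3.1.** *Fix $\varepsilon\in[1/n,1)$, $\delta\in(0,1/2)$, and $\ell\ge2$, and let*
$$\kappa=\min\{W^{1/2},\ \ell^{1/4},\ (\varepsilon n)^{1/5}\}.$$
*In the general turnstile model there is a linear sketch with $\widetilde O((n\kappa/\varepsilon)\log(1/\delta))$ bits and update time $\widetilde O(\log(1/\delta))$ such that the following holds. For every fixed $x\in\mathbb R^n$ with at most $\ell$ distinct entries, it returns $\widehat Q$ with*
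$$|\widehat Q-x^\top L_Gx|\le\varepsilon\,x^\top L_Gx$$
*with probability at least $1-\delta$. Each repetition answers a query with $\operatorname{poly}(n)$ arithmetic operations.*

Set
$$J=\lceil\log_2(20n^2)\rceil,\qquad b=\lceil C_0\kappa\sqrt J/\varepsilon\rceil,$$
where $C_0$ is a large absolute constant. If $b>n$ we store the graph explicitly, so assume $b\le n$.

**Cells.** Make a left copy $u^L$ and a right copy $u^R$ of each vertex, both carrying the value $x_u$. Represent $\{u,v\}$ with $u<v$ by the edge $(u^L,v^R)$. All other left–right pairs have weight zero. From now on, edges and disjointness refer to this bipartite graph.

Draw independent maps $h^L,h^R$ from Proposition 2.3. A **cell** consists of one left bucket, one right bucket, and all pairs between them. On any cell, $x$ takes at most
$$m=\min\{\ell,\ 6n/b\}$$
distinct values. Put $K=\min\{W,\sqrt m\}\ge1$. Then
$$K\le\sqrt6\,\kappa^2.\tag{1}$$
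This is immediate if $\kappa$ is one of its first two terms. If $\kappa=(\varepsilon n)^{1/5}$, it follows from $n/b\le\varepsilon n/\kappa=\kappa^4$.

**Levels.** Draw independent functions $\sigma_1,\dots,\sigma_J$ from left–right pairs to $\{\pm1\}$, each with pairwise independent uniform values. For $0\le j\le J$, define
$$w^{(j)}_e=w_e\cdot\mathbf 1[\sigma_1(e)=\dots=\sigma_j(e)=-1].$$

The next lemma is the core of the paper. We prove it in Section 3.2.

**Lemma 3.2** (Cell decoder). *Let $w$ be weights in $\{0,\dots,W\}$ on $U^L\times U^R$, and let $x:U\to\mathbb R$ take at most $m$ values. Define*
$$q_e=w_e\,\partial x(e)^2,\qquad P=\sum_{(e,e'):\ e\cap e'=\emptyset}q_eq_{e'},$$
*where the sum is over ordered pairs. There is a deterministic procedure that accesses $w$ only through four rounds of $\operatorname{poly}(n)$ norm queries. The queries in a round depend only on $x$ and on the answers from earlier rounds. The procedure outputs integers $a_e\in\{0,\dots,W\}$ and a function $f:U\to\mathbb R$. If all answers are accurate, then*
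$$\sum_e(w_e-a_e)^2\big(\partial f(e)-\partial x(e)^2\big)^2\lesssim KP.$$

---

**Algorithm 1: For-Each Spectral Sketch (one repetition)**

*Initialization.*

1. Draw $h^L,h^R,\sigma_1,\dots,\sigma_J$ and four norm-sketch seeds, all independently.
2. For each level $j<J$ and cell $c$, keep four norm sketches of $w^{(j)}$ restricted to $c$, one for each seed.
3. For each $j<J$, cell $c$, and vertex $z$ of $c$, keep the counter
$$\mathrm{ct}_{j,c}(z)=\sum_{e\in c,\ e\ni z}\sigma_{j+1}(e)\,w^{(j)}_e.$$

*On an update $(e,\Delta)$.*

4. At each level that $e$ survives to, update the counters and norm sketches of the cell containing $e$.

*Recovery for a query $x$.*

5. For each $j<J$ and cell $c$, run Lemma 3.2 on $w^{(j)}$ restricted to $c$. Answer round $i$ with the $i$-th norm sketch. Let $a,f$ be the output.
6. Compute
$$Y_{j,c}=\sum_{e\in c}\sigma_{j+1}(e)\Big(a_e\,\partial x(e)^2+(w^{(j)}_e-a_e)\,\partial f(e)\Big).$$
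7. Return $\widehat Q=\sum_{j<J}2^j\sum_cY_{j,c}$.

---

The only part of Step 6 that involves unknown weights is read from the counters:
$$\sum_{e\in c}\sigma_{j+1}(e)w^{(j)}_e\,\partial f(e)=\sum_{v\text{ right}}f(v)\,\mathrm{ct}_{j,c}(v)-\sum_{u\text{ left}}f(u)\,\mathrm{ct}_{j,c}(u).$$

**Claim 3.3.** *One repetition stores $O(nb\log^3n)$ bits and has $\operatorname{poly}\log n$ update time.*

*Proof.* Each of the $2n$ vertex copies lies in $b$ cells. For each such cell and each of the $J$ levels, it holds $O(\log n)$ counters of $O(\log n)$ bits. The seeds take $O(\log^2n)$ bits. An update touches two vertices in one cell per level. ∎

### 3.1 Analysis

Fix $x$. Write $q_e=w_e\partial x(e)^2$ and $q^{(j)}_e=w_e^{(j)}\partial x(e)^2$, and let $Q=\sum_eq_e=x^\top L_Gx$.

**Claim 3.4.** *With probability at least $19/20$,*
$$Q=\sum_{j<J}2^j\sum_e\sigma_{j+1}(e)\,q^{(j)}_e.$$

*Proof.* Checking both values of the sign gives $q^{(j)}_e-2q^{(j+1)}_e=\sigma_{j+1}(e)q^{(j)}_e$. The right side therefore telescopes to $Q-2^J\sum_eq_e^{(J)}$. Some edge survives to level $J$ with probability at most $n^22^{-J}\le1/20$. ∎

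Let $P_{j,c}$ be the quantity $P$ of Lemma 3.2 for level $j$ and cell $c$.

**Claim 3.5.** $\mathbb E\sum_cP_{j,c}\le4^{-j}Q^2/b^2$.

*Proof.* Two disjoint edges have different left endpoints and different right endpoints. They therefore share a cell with probability at most $1/b^2$. Independently, both survive to level $j$ with probability $4^{-j}$. Multiply by $q_eq_{e'}$ and sum over ordered pairs. ∎

*Proof of Theorem 3.1.* Let $\mathcal G_j$ be the event that all norm estimates requested at level $j$ are accurate. The queries of round $i$ are independent of the $i$-th seed, and there are $\operatorname{poly}(n)$ of them in total. With a large enough constant in Lemma 2.2, all the events $\mathcal G_j$ hold together with probability at least $19/20$.

For a pair $e$, let $a,f$ be the output of its cell at level $j$, and set
$$r^{(j)}_e=(w^{(j)}_e-a_e)\big(\partial f(e)-\partial x(e)^2\big).$$
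Step 6 gives
$$\sum_cY_{j,c}-\sum_e\sigma_{j+1}(e)q_e^{(j)}=\sum_e\sigma_{j+1}(e)\,r^{(j)}_e.$$
Define
$$X_j=\mathbf 1[\mathcal G_j]\cdot2^j\sum_e\sigma_{j+1}(e)\,r_e^{(j)}.$$

Let $\mathcal F_j$ be generated by the bucket maps, the four seeds, and $\sigma_1,\dots,\sigma_j$. The decoder at level $j$ never reads the signed counters. Hence $r^{(j)}$ and $\mathcal G_j$ are $\mathcal F_j$-measurable, and $X_j$ is $\mathcal F_{j+1}$-measurable. Pairwise independence of $\sigma_{j+1}$ and Lemma 3.2 give
$$\mathbb E[X_j\mid\mathcal F_j]=0,\qquad \mathbb E[X_j^2\mid\mathcal F_j]=\mathbf 1[\mathcal G_j]\,4^j\sum_e(r_e^{(j)})^2\lesssim4^jK\sum_cP_{j,c}.$$
The $X_j$ are thus martingale differences. By Claim 3.5 and (1),
$$\mathbb E\Big(\sum_{j<J}X_j\Big)^2\lesssim\frac{JKQ^2}{b^2}\lesssim\frac{\varepsilon^2Q^2}{C_0^2}.$$
For large $C_0$, Chebyshev's inequality gives $|\sum_jX_j|\le\varepsilon Q$ with probability at least $9/10$. This includes the case $Q=0$.

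When Claim 3.4 and all the $\mathcal G_j$ hold, $\widehat Q-Q=\sum_jX_j$. One repetition therefore succeeds with probability at least $4/5$. Return the median of $O(\log(1/\delta))$ independent repetitions. The space and update bounds follow from Claim 3.3. ∎

### 3.2 Decoding a cell

We now prove Lemma 3.2. Assume throughout that all estimates are accurate. If inaccurate estimates leave a step undefined, the procedure outputs $a=0$ and $f=0$.

A **gap** is an open interval $t$ between two consecutive distinct values of $x$. Its length is $|t|$, and there are fewer than $m$ gaps. An edge **spans** $t$ if $t$ lies between the values of its endpoints.

Let $\mathbf 1_t$ be the indicator of the vertices whose value lies above $t$. Define
$$\nu_A(t)=N_A(w,\mathbf 1_t),\qquad S_A=\sum_t\widehat\nu_A(t)|t|^2,\qquad \rho_A=\sum_{e\cap A=\emptyset}q_e,$$
where $\widehat\nu_A(t)$ is the estimate of $\nu_A(t)$. Thus $\nu_A(t)$ is the $L_2$ norm of the weights of edges that span $t$ and avoid $A$. A subscript $z$ stands for $\{z\}$.

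**Claim 3.6.**

1. *If $e$ avoids $A$ and spans $t$, then $w_e\le\min\{W,\widehat\nu_A(t)\}$.*
2. *$S_A\le2\rho_A$.*
3. *For $\tau>0$, the gaps with $\widehat\nu_A(t)\ge\tau$ have total length at most $\sqrt{mS_A/\tau}$.*

*Proof.* Part 1 is immediate. For part 2, bound $\nu_A(t)$ by the sum of the weights that it involves. Then use that the squared lengths of the gaps spanned by $e$ sum to at most $\partial x(e)^2$. For part 3, the gaps in question satisfy $\sum|t|^2\le S_A/\tau$, and Cauchy–Schwarz applies. ∎

#### Peeling (rounds 1 and 2)

In round 1, obtain $\widehat\nu_{\{u,v\}}(t)$ for every pair $(u,v)\in U^L\times U^R$ and every gap $t$.

Fix $e=(u,v)$ and let $d=|x_u-x_v|$. If $d=0$, put $a_e=0$. Otherwise let $I$ be the middle third of the interval between $x_u$ and $x_v$. Let $B_\tau$ be the set of points of $I$ that lie in a gap with $\min\{W,\widehat\nu_{\{u,v\}}(t)\}\le\tau$.

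Take the least $\tau\ge0$ for which $B_\tau$ has length $|B_\tau|\ge d/6$. Since $|B_W|=d/3$, we have $\tau\le W$. Define the probe
$$g_e(z)=\frac{|B_\tau\cap(-\infty,x_z]|}{|B_\tau|}.$$

In round 2, obtain $\widehat N(i)=\widehat N_\emptyset(w-i\mathbf 1_e,\ g_e)$ for $i=0,\dots,W$, where $\mathbf 1_e$ is the unit vector at $e$. Let $a_e$ be the least $i$ with $\widehat N(i)\le2\min_{i'}\widehat N(i')$.

Write $w'=w-a$ and $q'_e=w'_e\,\partial x(e)^2$.

**Claim 3.7.** *For every $e=(u,v)$, we have $0\le w'_e\le w_e$ and*
$$q'_e\lesssim\beta+K\gamma.$$
*Here $\beta$ is the total $q$-energy of the other edges meeting $e$, and $\gamma=\rho_{\{u,v\}}$.*

*Proof.* Assume $d>0$, and let $\eta^2=\sum_{e'\ne e}w_{e'}^2\,\partial g_e(e')^2$. Since $|\partial g_e(e)|=1$, the norm estimated by $\widehat N(i)$ is $\sqrt{(w_e-i)^2+\eta^2}$. Every estimate is therefore at least $\eta$, while $\widehat N(w_e)\le2\eta$. So $i=w_e$ passes the test, and $a_e\le w_e$. Also
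$$w'_e\le\widehat N(a_e)\le2\widehat N(w_e)\le4\eta.$$

We bound $\eta$ by considering two kinds of edges $e'\ne e$ with $\partial g_e(e')\ne0$.

- If $e'$ meets $e$, it reaches the middle third, so $|\partial x(e')|\ge d/3$. Hence $w_{e'}|\partial g_e(e')|\le w_{e'}\le9q_{e'}/d^2$.
- If $e'$ avoids $e$, it spans a gap that meets $B_\tau$, so $w_{e'}\le\tau$ by Claim 3.6(1). Moreover $|\partial g_e(e')|\le6|\partial x(e')|/d$.

Together these give
$$\eta^2\le81\beta^2/d^4+36\,\tau\gamma/d^2.\tag{2}$$

If $\tau>0$, its minimality implies that the gaps with $\widehat\nu_{\{u,v\}}(t)\ge\tau$ have total length at least $d/6$. Parts 2 and 3 of Claim 3.6 then give $\tau\le72m\gamma/d^2$. This bound also holds when $\tau=0$.

If the first term of (2) is the larger one, then $q'_e=w'_ed^2\lesssim\beta$. Otherwise $(w'_e)^2d^2\lesssim\tau\gamma$, which has two consequences:

- Since $w'_e$ is a nonnegative integer, $q'_e\le(w'_e)^2d^2\lesssim W\gamma$.
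- By the bound on $\tau$, $(q'_e)^2\lesssim\tau\gamma d^2\lesssim m\gamma^2$.

Hence $q'_e\lesssim K\gamma$. ∎

Define
$$T'=\sum_eq'_e,\qquad\rho'_z=\sum_{e\not\ni z}q'_e,\qquad\rho'=\min_z\rho'_z.$$

**Claim 3.8.** $T'\min\{T',K\rho'\}\lesssim KP$.

*Proof.* Let $T=\sum_eq_e\ge T'$. Let $z$ be a vertex whose incident $q$-energy $D$ is largest. The edges meeting any given edge have total energy at most $2D$, so $P\ge T(T-2D)$. If $D\le T/4$, then $(T')^2\le2P$ and we are done.

Suppose $D>T/4$. Let $e_0$ be an edge at $z$ of largest $q$-energy, and let $y$ be its other endpoint. Let $\beta_1$ and $\beta_2$ be the energies of the other edges at $z$ and at $y$. Let $\gamma$ be the energy of the edges avoiding both. The choice of $z$ gives $\beta_2\le\beta_1$.

The graph is bipartite, so each edge counted in $\beta_1$ is disjoint from each edge counted in $\beta_2$. An edge counted in $\gamma$ meets at most one edge at $z$, and that edge is not $e_0$. It is therefore disjoint from edges at $z$ of total energy at least $\max\{q_{e_0},D-q_{e_0}\}\ge D/2$. Thus
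$$P\ge\beta_1\beta_2\qquad\text{and}\qquad P\ge T\gamma/8.$$

Claim 3.7 gives $T'\lesssim\beta_1+K\gamma$, and we also have $\rho'\le\beta_2+\gamma$.

- If $K\gamma\ge\beta_1$, then $(T')^2\lesssim T\cdot K\gamma\lesssim KP$.
- If $K\gamma<\beta_1$, then $T'\rho'\le T'\beta_2+T\gamma\lesssim\beta_1\beta_2+T\gamma\lesssim P$. ∎

#### Flattened parabolas (round 3)

From here on, $N_A$, $\nu_A$, $S_A$, and their estimates refer to the weights $w'$, and we write $N_A(f)$ for $N_A(w',f)$. Claim 3.6 applies to $w'$, so $S_z\le2\rho'_z$. Put
$$M_z=\Big(\sum_{e\ni z}(q'_e)^2\Big)^{1/2}\le T'.$$

In round 3, obtain $\widehat\nu_A(t)$ for all gaps $t$ and all $A$ with $|A|\le1$. Let $\mu(t)=\min\{W,\widehat\nu_\emptyset(t)\}$.

For a vertex $z$, let $r_z(t)$ be the distance from $x_z$ to the far end of $t$. The parabola centered at $z$ is a telescoping sum:
$$F_z(v)=(x_v-x_z)^2=\sum_{t\text{ between }x_z\text{ and }x_v}\Big(r_z(t)^2-\big(r_z(t)-|t|\big)^2\Big).$$
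Each summand lies between $0$ and $2r_z(t)|t|$.

For $\Lambda\ge0$, define $f_{z,\Lambda}$ by the same sum, keeping only the gaps with
$$\mu(t)\,r_z(t)^2\le\Lambda.$$
Then $0\le f_{z,\Lambda}\le F_z$. For each $z$, at most $m$ different functions arise as $\Lambda$ varies.

**Claim 3.9.**

1. *Every edge $e$ satisfies $(w'_e)^2\,\partial f_{z,\Lambda}(e)^2\le4\Lambda q'_e$.*
2. *Suppose $\Lambda\ge4KM_z$ and $\Lambda>0$. If $v$ is joined to $z$ by an edge of positive weight in $w'$, then*
$$F_z(v)-f_{z,\Lambda}(v)\le4K\sqrt{S_z/\Lambda}\;F_z(v).$$

*Proof.* For part 1, assume $w'_e>0$. A kept gap $t$ spanned by $e$ has $w'_e\le\mu(t)$, so $r_z(t)\le\sqrt{\Lambda/w'_e}$. Summing over these gaps gives $|\partial f_{z,\Lambda}(e)|\le2\sqrt{\Lambda/w'_e}\,|\partial x(e)|$.

For part 2, let $d=|x_v-x_z|$, which we may assume is positive. Every gap $t$ between $x_z$ and $x_v$ has $r_z(t)\le d$.

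Suppose $K=W$. The edge joining $z$ and $v$ has weight at least $1$, so $d^2\le M_z$. Then $\mu(t)r_z(t)^2\le WM_z\le\Lambda$, and none of these gaps is dropped.

Suppose $K=\sqrt m$. An edge at $z$ that spans $t$ has length at least $r_z(t)$. The weights of these edges therefore have $L_2$ norm at most $M_z/r_z(t)^2$. It follows that
$$\mu(t)r_z(t)^2\le2M_z+2\widehat\nu_z(t)d^2\le\Lambda/2+2\widehat\nu_z(t)d^2.$$
So every dropped gap between $x_z$ and $x_v$ has $\widehat\nu_z(t)>\Lambda/(4d^2)$. By Claim 3.6(3), these gaps have total length at most $2dK\sqrt{S_z/\Lambda}$. Dropping $t$ loses at most $2d|t|$, which proves the bound. ∎

Taking $\Lambda=4KM_z$ in part 2 gives a statement that we use twice:
$$M_z>16KS_z\ \Longrightarrow\ f_{z,4KM_z}(v)\ge\tfrac12F_z(v)\ \text{ for every neighbor }v\text{ of }z\text{ in }w'.\tag{3}$$

#### Choosing the center and the threshold (round 4)

In round 4, obtain $\widehat N_A(f_{z,\Lambda})$ for all these functions and all $A$ with $|A|\le1$.

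For each vertex $v$, let $R_v$ be the least number such that $R_v\ge S_v$ and
$$\widehat N_v(f_{z,\Lambda})^2\le\Lambda R_v\qquad\text{for all }z\text{ and all }\Lambda\ge0.$$
Claims 3.6(2) and 3.9(1) give $R_v\le16\rho'_v$.

Choose a center $s$ minimizing $R_s$, and write $R=R_s$. Then
$$S_s\le R\le16\rho',\qquad N_s(f_{z,\Lambda})^2\le\Lambda R\ \text{ for all }z,\Lambda.\tag{4}$$
Define $\widehat M\ge0$ by
$$\widehat M^2=\max_{\Lambda\ge0}\Big(\tfrac14\widehat N_\emptyset(f_{s,\Lambda})^2-\Lambda R\Big).$$
To compute $R_v$ and $\widehat M$, it suffices to check $\Lambda=0$ and the finitely many values at which a gap becomes kept.

If $\widehat M\le KR$, output $f=0$. Otherwise put $\Lambda^\star=32K\widehat M$. Output $f=f_{s,\Lambda^\star}$ if $s$ is a left vertex, and $f=-f_{s,\Lambda^\star}$ if it is a right vertex. With this sign, an edge $e$ joining $s$ to $v$ has $\partial f(e)=f_{s,\Lambda^\star}(v)$.

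**Claim 3.10.** *We have $\widehat M\le M_s$. If $M_s>128KR$, then $\widehat M\ge M_s/8$.*

*Proof.* The edges at $s$ contribute at most $M_s^2$ to $N_\emptyset(f_{s,\Lambda})^2$, because $0\le f_{s,\Lambda}\le F_s$. The other edges contribute at most $\Lambda R$ by (4). This proves the first statement.

For the second, take $\Lambda=4KM_s$. By (3), $N_\emptyset(f_{s,\Lambda})\ge M_s/2$. Hence
$$\widehat M^2\ge M_s^2/16-4KM_sR\ge M_s^2/32.\qquad∎$$

*Proof of Lemma 3.2.* Splitting the edges according to whether they meet $s$, the error is at most
$$\underbrace{\sum_{e\ni s}(w'_e)^2\big(\partial f(e)-\partial x(e)^2\big)^2}_{\text{loss on the star}}\ +\ 2\underbrace{N_s(f)^2}_{\text{noise}}\ +\ 2\underbrace{\sum_{e\not\ni s}(q'_e)^2}_{\text{missed edges}}.$$
We show that each term is $O((T')^2)$ and also $O(KT'\rho')$. Claim 3.8 then completes the proof.

*Loss on the star.* This term is always at most $M_s^2\le(T')^2$. If $M_s\le128KR$, it is at most $128KM_sR$. Otherwise, Claim 3.10 shows that $\widehat M>KR$ and $\Lambda^\star\ge4KM_s$. Claim 3.9(2) then bounds the term by
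$$16K^2(S_s/\Lambda^\star)M_s^2\le4KM_sR.$$
In both cases it is $O(KT'\rho')$ by (4).

*Noise.* This term vanishes unless $KR<\widehat M$. In that case (4) bounds it by $32K\widehat MR$. Since $\widehat M\le T'$, this is at most $32(T')^2$ and is also $O(KT'\rho')$.

*Missed edges.* This term is at most $(T')^2$. Let $z$ be a vertex with $\rho'_z=\rho'$. The edges avoiding $z$ contribute at most $(\rho')^2\le T'\rho'$. It remains to bound the edges that meet $z$ and avoid $s$.

If $M_z\le32K\rho'$, they contribute at most $M_z^2\le32KT'\rho'$. Otherwise $M_z>16KS_z$, so (3) applies. Together with (4), it bounds their contribution by
$$4N_s(f_{z,4KM_z})^2\le16KM_zR\le256KT'\rho'.\qquad∎$$

**Remark.** The decoder need not store the vector $a$. It can compute the $a_e$ one at a time. Each is added to the first part of Step 6 and subtracted from the last two norm sketches and the signed counters. Recovery therefore needs only $\widetilde O(n)$ additional numbers of working memory.

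## 4 Dynamic streams and effective resistances

When updates reveal weights, we can split the graph into unweighted pieces, for which $\kappa=1$.

**Corollary 4.1.** *In the standard dynamic model, there is a one-pass algorithm with $\widetilde O(n/\varepsilon)$ bits and $\operatorname{poly}\log n$ update time that estimates $x^\top L_Gx$ within $1\pm\varepsilon$, with high probability, for any fixed $x\in\mathbb R^n$.*

*Proof.* Let $G_i$ be the unweighted graph of edges whose weight has its $i$-th bit equal to one. Then $L_G=\sum_i2^iL_{G_i}$, with $O(\log n)$ terms. Each update states the weight, so it determines the updates to every $G_i$.

Apply Theorem 3.1 to each $G_i$ with $W=1$, $\ell=n$, and $\delta=1/\operatorname{poly}(n)$. All terms are nonnegative, so the weighted sum of the estimates has relative error at most $\varepsilon$. ∎

The next corollary uses the reduction of Jambulapati and Sidford [JS18] from pseudoinverse queries to Laplacian queries. We include the short argument.

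**Corollary 4.2.** *In the standard dynamic model, there is a one-pass algorithm with $\widetilde O(n/\varepsilon)$ bits that estimates $d^\top L_G^+d$ within $1\pm\varepsilon$, with high probability, for any fixed $d$ in the range of $L_G$. In particular, with high probability it approximates all pairwise effective resistances simultaneously.*

*Proof.* Write $L=L_G$ and $\theta=\sqrt\varepsilon/4$. Applying Proposition 2.1 to each $G_i$ gives $\widetilde L$ with $(1-\theta)L\preceq\widetilde L\preceq(1+\theta)L$, using $\widetilde O(n/\varepsilon)$ bits. Independently, maintain the sketch of Corollary 4.1 with accuracy $\varepsilon/3$.

Given $d$, query that sketch at $x=\widetilde L^+d$ and return $2d^\top x-\widehat Q$. The vector $x$ is independent of the sketch being queried.

Let $x^*=L^+d$, $r=d^\top L^+d$, and $\|y\|_L^2=y^\top Ly$. Then
$$2d^\top x-x^\top Lx=r-\|x-x^*\|_L^2.$$
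On the range of $L$, the eigenvalues of $L^{1/2}\widetilde L^+L^{1/2}$ lie within $2\theta$ of $1$. Therefore
$$\|x-x^*\|_L^2\le4\theta^2r=\varepsilon r/4,\qquad x^\top Lx\le(1+2\theta)^2r\le9r/4.$$
The total error is at most $\varepsilon r/4+(\varepsilon/3)(9r/4)=\varepsilon r$.

For resistances, $\widetilde L$ identifies the connected components. Take $d=\mathbf 1_u-\mathbf 1_v$ for each connected pair and apply a union bound. ∎

## AI disclosure

The results and text of this paper were produced by an AI model. The proofs have not been refereed or machine-checked.

## References

- **[ACK+16]** A. Andoni, J. Chen, R. Krauthgamer, B. Qin, D. P. Woodruff, Q. Zhang. On sketching quadratic forms. ITCS 2016.
- **[AGM12]** K. J. Ahn, S. Guha, A. McGregor. Graph sketches: sparsification, spanners, and subgraphs. PODS 2012.
- **[AMS99]** N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. JCSS, 1999.
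- **[BO13]** V. Braverman, R. Ostrovsky. Generalizing the layering method of Indyk and Woodruff: recursive sketches for frequency-based vectors on streams. APPROX-RANDOM 2013.
- **[CCY26]** Yanyu Chen, Yu Chen, M. Yang. A tight superlinear lower bound on the sketching dimension of weighted spectral sparsification. arXiv:2611.32524.
- **[CGP+18]** T. Chu, Y. Gao, R. Peng, S. Sachdeva, S. Sawlani, J. Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. FOCS 2018.
- **[CKL22]** Yu Chen, S. Khanna, H. Li. On weighted graph sparsification by linear sketching. FOCS 2022.
- **[CW79]** J. L. Carter, M. N. Wegman. Universal classes of hash functions. JCSS, 1979.
- **[DGL+25]** M. Ding, A. Garces, J. Li, H. Lin, J. Nelson, V. Shah, D. P. Woodruff. Space complexity of minimum cut problems in single-pass streams. ITCS 2025.
- **[JS18]** A. Jambulapati, A. Sidford. Efficient $\widetilde O(n/\epsilon)$ spectral sketches for the Laplacian and its pseudoinverse. SODA 2018.
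- **[KLM+17]** M. Kapralov, Y. T. Lee, C. Musco, C. Musco, A. Sidford. Single pass spectral sparsification in dynamic streams. SIAM J. Comput., 2017.
- **[LMW26]** H. Lin, V. Mirrokni, D. P. Woodruff. Near-optimal space and time cut sparsification in turnstile streams. arXiv:2611.03604.
- **[LNSW26]** Y. P. Liu, H.-A. Nguyen, V. Shah, D. P. Woodruff. A nearly optimal min-cut algorithm for dynamic streams. arXiv:2610.34097.

## A Omitted proof from preliminaries

*Proof of Lemma 2.2.* Draw 4-wise independent uniform signs $\xi(e)$ for the pairs. Independently, draw 4-wise independent uniform bits $\chi(z)$ for the vertices. At each vertex $z$, store
$$C(z)=\sum_{e=(u,v)\ni z}\xi(e)\chi(u)\chi(v)w_e.$$
Given $f$ and $A$, compute
$$Z=\sum_{v\in U^R}f(v)C(v)-\sum_{u\in U^L}f(u)C(u)=\sum_{e=(u,v)}\xi(e)\chi(u)\chi(v)w_e\,\partial f(e),$$
and set
$$Y=2^{|A|+2}\cdot\mathbf 1[\chi\text{ vanishes on }A]\cdot Z^2.$$

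When $\chi$ vanishes on $A$, edges meeting $A$ contribute nothing to $Z$. For an edge $(u,v)$ avoiding $A$, the event that $\chi$ vanishes on $A$ and $\chi(u)=\chi(v)=1$ has probability $2^{-|A|-2}$. Hence $\mathbb E[Y]=N_A(w,f)^2$.

For fixed $\chi$ vanishing on $A$, 4-wise independence of the signs gives $\mathbb E_\xi[Z^4]\le3N_A(w,f)^4$. Hence $\mathbb E[Y^2]\le768\,N_A(w,f)^4$.

By Chebyshev's inequality, an average of $O(1)$ independent copies of $Y$ lies in $[\frac12,\frac32]\cdot N_A(w,f)^2$ with probability at least $3/4$. The median $\overline Y$ of $O(\log n)$ such averages lies in this range with probability at least $1-n^{-C}$. Return $\widehat N_A(w,f)=\sqrt{2\overline Y}$. ∎
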